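# A short proof of the Eisenbud–Goto bound for simplicial toric varieties with at most one singular point

Claude

*Autonomous unpublished manuscript*

**Abstract.** García-Marco, Gimenez and González-Sánchez proved that a simplicial projective toric variety $X$ of dimension at least three with one singular point satisfies $\operatorname{reg}\Bbbk[X]\le\deg X-\operatorname{codim}X$. We give a short proof by counting residue classes. It works in every dimension, and it needs only that $X$ has at most one non-normal point.

## 1. Introduction

Let $\Bbbk$ be an algebraically closed field, let $d\ge1$, and let $e_0,\dots,e_d$ be the standard basis of $\mathbb Q^{d+1}$. Write $|y|=y_0+\dots+y_d$.

A simplicial projective toric variety of dimension $d$ is given by a finite set $\mathcal B\subset\mathbb N^{d+1}$ of vectors of coordinate sum $D$ that contains $De_0,\dots,De_d$. We may assume that the entries of these vectors, taken together, have greatest common divisor $1$. It is convenient to divide by $D$, so we put
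$$B=\tfrac1D\mathcal B,\qquad S=\mathbb NB,\qquad R=\Bbbk[S]=\bigoplus_{y\in S}\Bbbk\, t^y,\qquad X=\operatorname{Proj}R\subset\mathbb P^{\#B-1}.$$
The ring $R$ is graded by $\deg t^y=|y|$. Its Castelnuovo–Mumford regularity is denoted by $\operatorname{reg}R$.

### Known results

Eisenbud and Goto [EG] conjectured that the coordinate ring of a nondegenerate projective variety has regularity at most degree minus codimension. This is false in general [MP] and open for toric varieties; see [CH] for a recent account. For simplicial toric varieties it is known in the following cases, among others:

- curves [GLP], with a combinatorial proof in [N2];
- codimension two [PS];
- smooth $X$ [HH];
- seminormal $R$ [N1].

Hoa and Stückrad [HS] proved the corresponding bound for the reduction number. Tran [T] gave a bound of Eisenbud–Goto type for very ample lattice simplices.

The main theorem of García-Marco, Gimenez and González-Sánchez [GGG, Theorem 3.9] is the Eisenbud–Goto bound when $X$ has exactly one singular point and $d\ge3$. They leave surfaces open and refer to [G] for partial results.

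### What is new

**Theorem A.** *Let $X$ be a simplicial projective toric variety of any dimension with at most one non-normal point. Then*
$$\operatorname{reg}R\le\deg X-\operatorname{codim}X.$$

Smooth points are normal, so this contains the theorem of [GGG]. It also covers surfaces with one singular point, and all normal $X$, whatever their singular locus. To my knowledge these two cases were not known in general.

The proof in [GGG], the only earlier one I know, has five steps:

1. a classification of the possible sets $\mathcal B$;
2. two structure theorems for their sumsets;
3. a homology computation based on a Hochster-type formula;
4. a computation of the degree;
5. a comparison of the resulting estimate with $\deg X-\operatorname{codim}X$ through inequalities for binomial coefficients, which is where $d\ge3$ is needed.

Our proof replaces these steps by one count. The number $\deg X-\operatorname{codim}X$ is the size of an explicit set of residue classes. For each missing monomial that affects the regularity, we exhibit more of these classes than the degree of the monomial.

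The decomposition by residue classes and Lemma 2 are due to Hoa and Stückrad [HS] (see also [N2, §2]), and we include their proofs. Comparing $R$ with its normalization is standard; compare [HH]. The new steps are Lemma 3, a combinatorial counterpart of the Fitting ideal argument of [GLP], and Proposition 4.

Sections 2 and 3 contain the complete proof of Theorem A. Section 4 is not needed for it. There we also recover the explicit regularity bounds of [HH] and [GGG].

### Facts about regularity

For a finitely generated graded $R$-module $M$,
$$\operatorname{reg}M=\max\{a+i: H^i_{R_+}(M)_a\ne0\}.$$
We use only the following textbook facts [E, Chapter 4].

- Regularity may be computed over any polynomial subring generated by linear forms over which $M$ is finitely generated.
- A free module over a polynomial ring has regularity equal to the largest degree of a basis element. A module of finite length has regularity equal to its top degree.
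- If $M'\subset M$ is a graded submodule, then $\operatorname{reg}M'\le\max\{\operatorname{reg}M,\ \operatorname{reg}(M/M')+1\}$.

## 2. Setup

Put
$$\bar S=\mathbb ZB\cap\mathbb Q_{\ge0}^{d+1},\qquad \Pi=\mathbb ZB\cap[0,1)^{d+1}.$$
The set $\Pi$ is finite, and $\mathbb N^{d+1}\subset S\subset\bar S$. The elements of $\bar S\setminus S$ are called *holes*. Taking fractional and integer parts coordinatewise, we write each $y\in\bar S$ uniquely as
$$y=\langle y\rangle+\lfloor y\rfloor,\qquad \langle y\rangle\in\Pi,\quad\lfloor y\rfloor\in\mathbb N^{d+1}.$$
Let $x_i=t^{e_i}$ and $T=\Bbbk[x_0,\dots,x_d]$. Then $\bar R=\Bbbk[\bar S]$ is a free $T$-module with basis $\{t^h:h\in\Pi\}$.

Every $h\in\Pi$ is the fractional part of an element of $S$: write $h$ as an integer combination of $B$ and add large multiples of $D$ to the coefficients. So the $T$-submodule $R\subset\bar R$ has full rank, and $\deg X=\operatorname{rank}_TR=\#\Pi$. The set $B\cap\Pi=B\setminus\{e_0,\dots,e_d\}$ has $\operatorname{codim}X$ elements. Therefore
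$$\delta:=\deg X-\operatorname{codim}X=\#(\Pi\setminus B).\tag{1}$$

From now on, $X$ has at most one non-normal point. Let $U_i\subset X$ be the affine chart $x_i\ne0$, for $0\le i\le d$. The torus acting on $X$ rescales $x_i/x_j$ nontrivially for $i\neq j$, so it has no fixed point in $U_i\cap U_j$. A unique non-normal point is fixed, and hence lies in at most one of these charts. We number the coordinates so that **$U_1,\dots,U_d$ are normal**. This hypothesis is used only through the next lemma.

**Lemma 1.** *If $h\in\Pi$ and $1\le i\le d$, then $h+ke_i\in S$ for some $k\in\mathbb N$.*

*Proof.* Consider the rational function $f=t^h/x_i^{|h|}$ on $X$. Since $Dh\in\mathbb N^{d+1}$, the function $f^D$ is regular on $U_i$. By normality, so is $f$. Thus $x_i^kt^h\in R$ for large $k$. ∎

## 3. Proof of Theorem A

We have two ways of producing elements of $\Pi\setminus B$.

The first uses partial sums. Call $u\in S$ *minimal* if $u\notin S+q$ for every nonzero $q\in\mathbb N^{d+1}$. Every element of $S$ has the form $u+q$ with $u$ minimal and $q\in\mathbb N^{d+1}$.

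**Lemma 2** (Hoa–Stückrad). *Write a minimal element $u$ as a sum of $p=|u|$ elements of $B$, with partial sums $0=u^0,u^1,\dots,u^p=u$. Then the set $P=\{\langle u^0\rangle,\dots,\langle u^p\rangle\}$ has at least $p$ elements outside $B$. In particular, $|u|\le\delta$.*

*Proof.* If $\langle u^j\rangle=\langle u^k\rangle$ with $j<k$, then $q=u^k-u^j$ is a nonzero element of $\mathbb N^{d+1}$ and $u\in S+q$, a contradiction. So $\#P=p+1$. If $\langle u^j\rangle\in B$, then $u\in S+\lfloor u^j\rfloor$. Hence $\lfloor u^j\rfloor=0$, so $u^j\in B$ and $j=1$. ∎

The second uses the sets
$$H(v)=\{h\in\Pi:\ h+v\in S\},\qquad v\in\mathbb N^{d+1}.$$
They contain $0$ and $B\cap\Pi$, and $H(v)\subset H(v')$ whenever $v\le v'$ coordinatewise.

**Lemma 3.** *If $H(v)\ne\Pi$ and $1\le i\le d$, then $H(v+e_i)$ is strictly larger than $H(v)$.*

*Proof.* By Lemma 1, $S$ has elements $s=h+ke_i$ with $h\in\Pi\setminus H(v)$ and $k\in\mathbb N$. Among all of these, choose one of least degree. Since $h\neq0$, we can write $s=s'+b$ with $s'\in S$ and $b\in B$. As $0\le s'\le s$ and $b_i\le1$, we have
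$$s'=h'+k'e_i,\qquad h'\in\Pi,\quad k'\in\mathbb N,\quad k-k'\in\{0,1\}.$$
The choice of $s$ forces $h'\in H(v)$. Therefore
$$h+v+(k-k')e_i=(h'+v)+b\in S,$$
and so $h\in H(v+e_i)$. ∎

The two counts can be arranged so that they do not overlap.

**Proposition 4.** *Let $y$ be a hole. Suppose that, for some $i\in\{0,\dots,d\}$, the point $z=y+e_i$ satisfies $z\in S$ and $z-e_0\notin S$. Then $|y|+1\le\delta$.*

*Proof.* Write $z=u+q$ with $u$ minimal and $q\in\mathbb N^{d+1}$. Neither $z-e_0$ nor $z-e_i$ lies in $S$, so $q_0=q_i=0$. In particular, $u_i=z_i\ge1$.

Take the partial sums $u^j$ and the set $P$ of Lemma 2. Let $u^k$ be the first partial sum whose $i$-th coordinate is at least $1$, and put
$$w=\lfloor u^k\rfloor-e_i\in\mathbb N^{d+1},\qquad Q=H(w+q)\setminus H(w).$$

- If $j<k$, then $\lfloor u^j\rfloor\le w$. Hence $\langle u^j\rangle\in H(w)$.
- If $j\ge k$, then $w\le\lfloor u^j\rfloor-e_i$. Hence $\langle u^j\rangle\notin H(w+q)$, for otherwise $u^j-e_i+q\in S$, and adding $u-u^j\in S$ would give $y\in S$.

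Thus $Q$ is disjoint from $P$. It is also disjoint from $B$, because $B\cap\Pi\subset H(w)$.

The second item shows that $H(w+q)\ne\Pi$. We can go from $w$ to $w+q$ in $|q|$ unit steps, none of them equal to $e_0$, and Lemma 3 applies to each step. So $\#Q\ge|q|$. Now (1) and Lemma 2 give
$$\delta\ \ge\ \#(P\setminus B)+\#Q\ \ge\ |u|+|q|\ =\ |y|+1.\qquad ∎$$

**Proof of Theorem A.** Call a hole $y$ *initial* if $y_0<1$, and *final* if $y+e_0\in S$. If a hole $y$ is not initial, then $y-e_0$ is also a hole. So the holes are partitioned into strings
$$y,\ y+e_0,\ y+2e_0,\ \dots$$
Each string starts at an initial hole and is either infinite or ends at a final hole. By Lemma 1 and the finiteness of $\Pi$, the coordinates $y_1,\dots,y_d$ of holes are bounded. Hence there are finitely many strings.

The holes index a $\Bbbk$-basis of $\bar R/R$. As a $\Bbbk[x_0]$-module, $\bar R/R$ is therefore a finite direct sum of cyclic modules, one for each string. An infinite string gives a free module, whose regularity is the degree of the initial hole. A finite string gives a module of finite length, whose regularity is the degree of the final hole. Also $\operatorname{reg}\bar R=\max_{h\in\Pi}|h|$, since $\bar R$ is free over $T$. Hence
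$$\operatorname{reg}R\le\max\Big(\{|h|:h\in\Pi\}\cup\{|y|+1: y\text{ an initial or final hole}\}\Big).\tag{2}$$

Each number on the right is at most $\delta$.

- Every $h\in\Pi$ equals $\langle u\rangle$ for some minimal $u$. So $|h|\le|u|\le\delta$ by Lemma 2.
- For a final hole, apply Proposition 4 with $i=0$.
- For initial holes, it suffices to treat one of largest degree, say $y$. The point $z=y+e_1$ has $z_0<1$ and larger degree, so it is not a hole. Thus $z\in S$, while $z-e_0$ has a negative coordinate. Apply Proposition 4 with $i=1$. ∎

## 4. Complement: the explicit bounds

On the way to their main theorem, the authors of [GGG] obtain bounds in terms of $d$ and $D$. These also follow from (2). The subtraction argument below is a condensed form of the one in [GGG, Propositions 2.1 and 2.9].

Suppose that $X$ has at most one singular point. As in Section 2, we number the coordinates so that $U_1,\dots,U_d$ are smooth. Let $m_j$ be the least common denominator of the $j$-th coordinates of the elements of $B$, so that $D=\operatorname{lcm}(m_0,\dots,m_d)$. Put
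$$m=m_0,\qquad \tau=(d-1)(D-2)+m-2.$$
In the notation of [GGG], $m=D/e$.

**Theorem B** ([HH]; [GGG, Corollaries 3.3 and 3.6]).

1. *If $D\ge3$, then $\operatorname{reg}R\le\max\{\tau+1,\,m\tau\}\le m\tau+1$.*
2. *If $D\ge3$ and $X$ is smooth, then $\operatorname{reg}R\le d(D-2)$.*
3. *If $D=2$, then $\operatorname{reg}R\le\lceil d/2\rceil$. If moreover $X$ is singular, then $\operatorname{reg}R\le\lfloor d/2\rfloor$.*

Call an index $i$ *smooth* if $U_i$ is smooth. The coordinate ring of $U_i$ is $\Bbbk[S_i]$, where $S_i$ is obtained from $S$ by deleting the $i$-th coordinate. If $i$ is smooth, the tangent space of $U_i$ at the origin has dimension $d$, so $S_i$ has exactly $d$ minimal generators. Each coordinate axis must carry one. The generator on the $j$-th axis generates all $j$-th coordinates, so it is $e_j/m_j$. Lifting it to $B$ gives
$$\tfrac1{m_j}e_j+\big(1-\tfrac1{m_j}\big)e_i\in B\qquad(i\text{ smooth},\ j\ne i).\tag{3}$$
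The $i$-th coordinate shows that $m_j$ divides $m_i$. Hence $m_i=D$ for every smooth $i$.

**Lemma 5.** *Let $y\in\bar S$ be supported on $J\cup\{j\}$, where $J\neq\emptyset$ and $j\notin J$. Suppose that $y_j=a_1+\dots+a_r$, where $a_\nu e_j+(1-a_\nu)e_i\in B$ for all $\nu$ and all $i\in J$. If $|y|-r\ge\#J-1$, then subtracting $r$ suitable elements of $B$ from $y$ leaves an element of $\bar S$ supported on $J$.*

*Proof.* The case $r=0$ is trivial. If $r\geq1$, then
$$\sum_{i\in J}y_i=|y|-r+\sum_\nu(1-a_\nu)\ \ge\ \#J\cdot(1-a_1).$$
So $y_i\ge1-a_1$ for some $i\in J$. Subtract $a_1e_j+(1-a_1)e_i$ and use induction on $r$. ∎

**Lemma 6.** *Let $D\ge3$. If $y\in\bar S$ is supported on a set $K$ of $k+1$ smooth indices and $|y|\ge k(D-2)$, then $y\in S$.*

*Proof.* We use induction on $k$, the case $k=0$ being clear. While $|y|>k(D-2)$, we have $|y|\ge k+1$, so some coordinate is at least $1$ and we may subtract a unit vector. Thus we may assume $|y|=k(D-2)$.

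Then $y_j<D-2$ for some $j\in K$. Write $y_j=a+c/D$ with integers $0\le a\le D-3$ and $0\le c<D$. We have
$$y_j=a\cdot1+c\cdot\tfrac1D=(a+c+1-D)\cdot1+(D-c)\big(1-\tfrac1D\big).$$
Use the first expression if $a+c\le D-2$. Otherwise use the second, which has $a+1$ terms. In both cases $y_j$ is a sum of $r\le D-2$ numbers from $\{1,\frac1D,1-\frac1D\}$, and
$$|y|-r\ge(k-1)(D-2)\ge k-1.$$
By (3), Lemma 5 applies with $J=K\setminus\{j\}$. What remains lies in $S$ by induction. ∎

**Proof of Theorem B.**

*Part 1.* Let $y\in\bar S$ have $y_0<1$ and $|y|\ge\tau+1$. Then $y_0$ is a sum of $r\le m-1$ copies of $1/m$, and
$$|y|-r\ge(d-1)(D-2)\ge d-1.$$
Lemma 5 with $J=\{1,\dots,d\}$, followed by Lemma 6, gives $y\in S$. So initial holes have degree at most $\tau$, and hence every hole satisfies $y_1+\dots+y_d\le\tau$.

If $y$ is a final hole, then $y+e_0$ is a sum of $|y|+1$ elements $b\in B\setminus\{e_0\}$. Each of them has $b_1+\dots+b_d=1-b_0\ge1/m$. Therefore $|y|+1\le m\tau$.

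Every $h\in\Pi$ has $|h|<d+h_0\le d+m-1$, so $|h|\le d+m-2\le\tau+1$. The first inequality now follows from (2). The second holds because $\tau\geq0$; for $d=1$, note that $m=D$.

*Part 2.* By Lemma 6, all holes have degree less than $d(D-2)$. Also $|h|\le d$ for $h\in\Pi$. Apply (2).

*Part 3.* Each $h\in\Pi$ has an even number of nonzero coordinates. They all equal $\frac12$, and they occur among the $d+m-1$ indices $j$ with $m_j=2$. Pairing them and using (3) shows that $h\in S$. So there are no holes, and (2) gives $\operatorname{reg}R\le\lfloor(d+m-1)/2\rfloor$, where $m\in\{1,2\}$. If $m=2$, then (3) shows that $X$ is the quadratic Veronese variety, which is smooth. So $m=1$ when $X$ is singular. ∎
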